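\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
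\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dual}{^{\vee}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\CW}{\widetilde{CH}{}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\linedef}[1]{\textsl{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Nonsplit vector bundles with vanishing Euler class]{Nonsplit vector bundles with vanishing Grothendieck--Witt Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fasel and Srinivas proved that, in dimension $d\le 3$, a vector bundle of rank $d$ on an affine scheme has a nowhere vanishing section if and only if its Euler class in Grothendieck--Witt theory is zero. They asked whether this holds for all $d$. We show that it fails for every $d\ge4$ and determine by how much: the largest possible order of the top Chern class of a bundle with vanishing Euler class is $(d-1)!$, or $(d-1)!/2$ when $d\equiv3\bmod 4$. Using $\mathsf{A}_3=\mathsf{D}_3$, we also construct stably free counterexamples.
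\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a noetherian affine scheme of dimension $d$ on which $2$ is a unit, and let $\VV$ be a vector bundle of rank $d$ on $X$. We say that $\VV$ \linedef{splits} if it has a nowhere vanishing section. The Koszul complex defines an Euler class
$$
e(\VV)\in GW^d(X,\det\VV\dual)
$$
in Grothendieck--Witt theory, which is zero whenever $\VV$ splits. Fasel--Srinivas~\cite{FS} proved the converse for $d\le3$ and asked whether it holds in general. For smooth varieties over an algebraically closed field it does, by Murthy~\cite{Murthy}. For smooth varieties over other fields, Morel~\cite{Morel} showed that the complete obstruction is the class $\tilde c_d(\VV)$ in the Chow--Witt group, so the question concerns the kernel of the edge homomorphism
$$
\varepsilon:\CW^d(X,\LL)\to GW^d(X,\LL).
$$
Auel~\cite[\S4.3]{Auel} obtained positive results in rank four under cancellation hypotheses, and raised the problem of understanding this kernel on smooth affine fourfolds. Our first main result (see Proposition~\ref{prop:upper} and Theorem~\ref{thm:lower}) answers the question of Fasel and Srinivas negatively, in a sharp form. Put
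$$
n_d=\begin{cases}(d-1)!/2&\text{if } d\equiv 3\bmod 4,\\ (d-1)!&\text{otherwise.}\end{cases}
$$

\begin{thm1}
Let $k$ be a field of characteristic $\ne2$. If a vector bundle $\VV$ of rank $d$ on a smooth $k$-variety has $e(\VV)=0$, then $n_d\,c_d(\VV)=0$. For every $d\ge4$, there is a smooth affine rational variety of dimension $d$ over a purely transcendental extension of $k$, with a vector bundle $\VV$ of rank $d$ such that $e(\VV)=0$ and $c_d(\VV)$ has order exactly $n_d$.
\end{thm1}

The sequence $n_d$ begins $1,1,1,6,24$, so the theorem of Fasel and Srinivas is optimal. The examples are complements of generic degeneracy loci (see \S\ref{subsec:generic}); a much simpler one, with $d=4$ and $c_4(\VV)\neq0$, is given in Example~\ref{ex:real}. We also prove (see Theorem~\ref{thm:kernel}) that the whole kernel of $\varepsilon$ is killed by $2(d-1)!$.

One might hope to repair the criterion by also requiring the Chern classes to vanish. Our second result (see Theorems~\ref{thm:stablyfree} and~\ref{thm:stablyfree4}) shows that even triviality in $K_0$ is not enough.

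\begin{thm2}
For every even $d\ge4$, there is a regular noetherian $\Q$-algebra $R$ of dimension $d$ and a stably free $R$-module of rank $d$ that has vanishing Euler class and does not split. For $d\ge6$, one can take $R$ smooth over $\Q(t,a)$.
\end{thm2}

This covers all possible dimensions, since a stably free module of odd rank $d=\dim R$ always splits. For $d\geq 6$, the proof uses the middle exterior power of the cotangent bundle of an Albert quadric, which decomposes because of the isomorphism $\mathsf{A}_3=\mathsf{D}_3$.

We then consider a fixed ground field (see Theorem~\ref{thm:fields} and Corollary~\ref{cor:fields}). Following Wittenberg~\cite{Wittenberg}, a field has the \linedef{strong $C_1^0$ property} if, for every proper scheme over it, the index divides the Euler characteristic of every coherent sheaf.

\begin{thm3}
A perfect field $k$ of characteristic $\ne2$ has the strong $C_1^0$ property if and only if the Euler class detects the splitting of bundles of top rank on all affine open subsets of products of projective spaces over $k$. There are counterexamples in every dimension $d\ge4$ over $\R$, over $\C(t)$, and over all global and nonarchimedean local fields of characteristic $\neq 2$.
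\end{thm3}

Finally, in \S\ref{subsec:subline}, we construct a smooth affine fourfold over $\Q$ on which $\varepsilon$ is identically zero, together with a bundle of rank four and trivial determinant that has no sub-line bundle at all.

Some of our methods have well-known ancestors. Complements of hypersurfaces of given index were used by Mohan Kumar~\cite{MK} to construct stably free modules. The factor $(d-1)!$ is Grothendieck's bound~\cite[\S4.3]{Grothendieck} for the kernel of $CH^d(X)\to K_0(X)$. Torsion Euler classes invisible in the Chow group were found by Bhatwadekar--Fasel--Sane~\cite{BFS}, and Witt groups of quadrics were studied by Xie~\cite{Xie}. The limit construction of \S\ref{subsec:stablyfree4} is in the spirit of Claborn~\cite{Claborn} and Swan~\cite{Swan}. The questions that we leave open are stated at the end.

\section{Zero-cycles on affine varieties}

From now on, $k$ is a field of characteristic $\ne2$, and varieties are integral and quasi-projective. The \linedef{index} $\ind(Z)$ of a proper $k$-scheme is the greatest common divisor of the degrees of its closed points. If $Y$ is a product of projective spaces, $\dim Y=d$, and $D\subset Y$ is closed, then the localization sequence gives
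\begin{equation}\label{eq:index}
CH^d(Y\smallsetminus D)=\Z/\ind(D),
\end{equation}
generated by the class of a rational point of $Y$. We give two ways of choosing $D$ that kill a prescribed class in $K_0$ while keeping this group large.

\subsection{Generic degeneracy loci}\label{subsec:generic}

\begin{proposition}\label{prop:generic}
Let $\EE$ and $\FF$ be vector bundles of rank $r\geq 1$ on a smooth $k$-variety $B$. Let $\Gamma\subset\Hom(\EE,\FF)$ be a finite-dimensional subspace such that, for each geometric point $b$ and each nonzero $v\in\EE(b)$, the vectors $\varphi(v)$ with $\varphi\in\Gamma$ span $\FF(b)$. Let $K$ be the function field of the affine space $\Gamma$, and let $X\subset B_K$ be the locus where the generic element of $\Gamma$ is an isomorphism. Then pullback induces an isomorphism
$$
CH^*(B)\big/\bigl(c_i(\FF-\EE):i\ge1\bigr)\cong CH^*(X).
$$
\end{proposition}

\begin{proof}
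Let $p:T\to B$ be the bundle of lines in $\EE$, and put $\GG=p^*\FF\otimes\OO_T(1)$. By hypothesis $\Gamma$ generates $\GG$. Hence the zero scheme $I\subset T\times\Gamma$ of the tautological section of $\GG$ is a vector bundle over $T$, and its class is $c_r(\GG)$. Let $I_K$ be the generic fiber of $I\to\Gamma$. By homotopy invariance and localization, $CH^*(T)\to CH^*(I_K)$ is surjective.

The fibers of $I_K$ over $D=B_K\smallsetminus X$ are the projective spaces of the kernels of the generic homomorphism. They have rational points, so $CH_*(I_K)\to CH_*(D)$ is surjective. Since $K/k$ is purely transcendental, $CH^*(B_K)=CH^*(B)$. The image of $CH_*(D)$ in this ring is therefore $p_*\bigl(c_r(\GG)\cdot CH^*(T)\bigr)$. With $\xi=c_1(\OO_T(1))$, this is the ideal generated by the classes $p_*(c_r(\GG)\xi^j)=c_{j+1}(\FF-\EE)$ for $j\ge0$, see~\cite[\S\S3.1--3.2]{Fulton}.
\end{proof}

If $B$ is affine then so is $X$. In that case a suitable $\Gamma$ always exists. When $\FF=\EE\dual\otimes\LL$ for a line bundle $\LL$, we may even take $\Gamma$ to consist of symmetric homomorphisms, since a symmetric map can send a given nonzero vector to any covector.

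\begin{remark}
The quotient in Proposition~\ref{prop:generic} is the Chow ring of the bundle of isomorphisms from $\EE$ to $\FF$. The point of passing to a generic section is that the dimension does not increase.
\end{remark}

\subsection{Hypersurfaces of given index}

The following lemma is the classical iteration of norm forms.

\begin{lemma}\label{lem:affine}
Let $Y$ be a projective $k$-variety and $Z\subset Y$ a closed subset whose index is divisible by $q$. Assume that $k$ has a separable extension of degree divisible by $q$. Then there is a closed subset $D\supset Z$, with index divisible by $q$, such that $Y\smallsetminus D$ is affine.
\end{lemma}

\begin{proof}
Let $g$ be the homogenized minimal polynomial of a primitive element of the given extension, and let $n=\deg g$. Over an extension of $k$ of degree not divisible by $q$, the only zero of $g$ is $(0,0)$. Define $Z$ by forms $f_1,\dots,f_m$ of the same positive degree in a projective embedding. Replace them by $g(f_1,f_2),f_3^n,\dots,f_m^n$. This enlarges the zero locus, but only by closed points of degree divisible by $q$. After $m-1$ such steps a single form remains.
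\end{proof}

\begin{lemma}\label{lem:difference}
Let $Z$ be a projective $k$-scheme of dimension $s$, with a coherent sheaf $\FF$ and a line bundle $\NN$. For $1\le j\le s+1$, let $g_j:Z\to\P^n$ be a finite morphism with $g_j^*\OO(1)\cong\NN^{\otimes j}$. Then, in $K_0(\P^n)$,
$$
\chi(Z,\FF)\,[\pt]=\sum_{j=1}^{s+1}(-1)^{j-1}\binom{s+1}{j}[g_{j*}\FF].
$$
In particular, $\chi(Z,\FF)[\pt]$ restricts to zero on the complement of $\bigcup_j g_j(Z)$.
\end{lemma}

\begin{proof}
A class in $K_0(\P^n)$ is determined by its Hilbert polynomial. That of $g_{j*}\FF$ is $P(jt)$, where $P(t)=\chi(\FF\otimes\NN^{\otimes t})$. As $\deg P\le s$, the $(s+1)$-st finite difference $\sum_{j=0}^{s+1}(-1)^j\binom{s+1}{j}P(jt)$ vanishes.
\end{proof}

\section{Euler classes and top Chern classes}

We first collect the facts that we need. Fix a line bundle $\LL$ on $X$, and write $\alpha^\dagger=[\LL]\cdot\alpha\dual$ for $\alpha\in K_0(X)$. By Walter~\cite[Thms.~2.6, 6.1]{Walter}, the forgetful and hyperbolic maps form an exact sequence
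\begin{equation}\label{eq:karoubi}
GW^{d-1}(X,\LL)\xrightarrow{f}K_0(X)\xrightarrow{H}GW^d(X,\LL)\to W^d(X,\LL)\to0,
\end{equation}
and $GW^{2s}(X,\LL)$ is the Grothendieck--Witt group of regular $\LL$-valued $(-1)^s$-symmetric forms. In degree $d$ we have
\begin{equation}\label{eq:fH}
fH(\alpha)=\alpha+(-1)^d\alpha^\dagger,\qquad H(\alpha)=(-1)^dH(\alpha^\dagger),
\end{equation}
and the projection formula $\xi\cdot H(\alpha)=H(f(\xi)\alpha)$ holds.

For a vector bundle $\VV$ of rank $d$, take $\LL=\det\VV\dual$ and put $\Lambda\VV=\sum_j(-1)^j[\ext^j\VV\dual]$. Then $f(e(\VV))=\Lambda\VV$. By \cite[Prop.~14]{FS} and \cite[Prop.~3.5]{Auel}, respectively,
\begin{align}
e(\VV)&=H\Bigl(\sum_{j<d/2}(-1)^j[\ext^j\VV\dual]\Bigr)&&\text{if $d$ is odd},\label{eq:odd}\\
e(\VV)&=H(\Lambda\WW)&&\text{if $\VV=\WW\oplus\NN$ with $\NN$ a line bundle}.\label{eq:line}
\end{align}
A computation with Chern roots gives
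\begin{equation}\label{eq:RR}
c(\Lambda\VV)=1+(-1)^{d-1}(d-1)!\,c_d(\VV)+\text{terms of degree}>d.
\end{equation}

Now let $X$ be a smooth variety of dimension $d$. Then $\Lambda\VV$ is the image of $c_d(\VV)$ under $CH^d(X)\to K_0(X)$, and the kernel of this map is killed by $(d-1)!$, see~\cite[\S4.3]{Grothendieck}. The group $\CW^d(X,\LL)$ is generated by closed points equipped with (twisted) quadratic forms. It depends on $\LL$ only up to squares. Taking ranks or Witt classes maps it to $CH^d(X)$ or to the cohomology $H^d(X,\mathbf{W}(\LL))$ of the Gersten--Witt complex. If a section of $\VV$ has finite reduced zero scheme, then $\tilde c_d(\VV)$ is the sum of its zeros, oriented by its differential. The edge homomorphism $\varepsilon$ is given by d\'evissage, is $GW(k)$-linear, and sends $\tilde c_d(\VV)$ to $e(\VV)$. For all of this, see \cite{FaselCW} and \cite[\S4]{FS}. We write $h=\qf{1}+\qf{-1}$.

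\begin{example}\label{ex:real}
Let $U_n\subset\P^n_\R$ be the complement of the quadric $\sum x_i^2=0$, and let $X=U_3\times U_1$. Let $\NN$ and $\MM$ be the pullbacks of $\OO(1)$ from the two factors. Then $\NN^{\otimes2}$ is trivial, and quaternion multiplication trivializes $\NN^{\oplus4}$. Hence $(1-[\NN])^3=4(1-[\NN])=0$. By \eqref{eq:line}, the bundle $\VV=\NN^{\oplus3}\oplus\MM$ has $e(\VV)=0$. But $\VV$ does not split, because its top Stiefel--Whitney class on $X(\R)=\R P^3\times\R P^1$ is nonzero.
\end{example}

\subsection{The order of the top Chern class}

\begin{proposition}\label{prop:upper}
Let $\VV$ be a vector bundle of rank $d$ on a smooth variety. If $e(\VV)=0$ then $n_d\,c_d(\VV)=0$.
\end{proposition}

\begin{proof}
Since $\Lambda\VV=0$, formula \eqref{eq:RR} settles the case $d\not\equiv3\bmod4$. Suppose that $d\equiv3\bmod4$, and let $\alpha$ be the class in \eqref{eq:odd}, so that $H(\alpha)=0$. By \eqref{eq:karoubi}, we have $\alpha=[\SSS]-[\SSS']$ for $\LL$-valued symplectic bundles $\SSS$ and $\SSS'$. Let $2r$ be the rank of $\alpha$, which depends only on $d$, and put $\ell=c_1(\LL)$.

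Call a series in a graded ring containing $\ell$ \linedef{symplectic of rank $2m$} if it has the form $\sum_{j\ge0}b_j(1+\ell)^{m-j}$, with $b_0=1$ and $b_j$ homogeneous of degree $2j$. Products and quotients of symplectic series are symplectic, and so are square roots if $2$ is invertible and $m$ is even. The basic example is
$$
(1+x)(1+\ell-x)=(1+\ell)+x(\ell-x).
$$
Given any series $c=1+c_1+c_2+\cdots$, there is a unique symplectic series of rank $2r$ with the same even components. Let $\Phi(c)$ be the component of degree $d$ of $c$ minus this series. It is a universal polynomial in $\ell,c_1,\dots,c_d$ with integer coefficients, and it vanishes if $c$ is symplectic of rank $2r$.

The bundles of isotropic flags of $\SSS$ and $\SSS'$ are towers of projective bundles, over which the Chern roots come in pairs $x,\ell-x$. So $c(\alpha)$ becomes symplectic there, and $\Phi(c(\alpha))=0$.

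On the other hand, $\Phi(c(\alpha))$ is a universal integral polynomial in the Chern classes of $\VV$. We may compute it rationally, in the polynomial ring on the Chern roots of $\VV$. By \eqref{eq:fH}, we have $2\alpha=(\alpha+\alpha^\dagger)+\Lambda\VV$. The series $C=c(\alpha+\alpha^\dagger)^{1/2}$ is symplectic of rank $2r$, and \eqref{eq:RR} gives
$$
c(\alpha)=C+\tfrac12(d-1)!\,c_d(\VV)+\text{terms of degree}>d.
$$
As $d$ is odd, it follows that $\Phi(c(\alpha))=\frac12(d-1)!\,c_d(\VV)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge4$. There is a purely transcendental extension $K/k$ and an affine open subset $X\subset\P^{d-1}_K\times\P^1_K$ with the following properties. The group $CH^d(X)$ is cyclic of order $n_d$, it is generated by the top Chern class of
$$
\VV=\OO(1,0)^{\oplus(d-1)}\oplus\OO(0,1),
$$
and $e(\VV)=0$ in $GW^d(X,\det\VV\dual)$.
\end{theorem}

\begin{proof}
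Let $x$ and $y$ be the hyperplane classes of the two factors. In $K_0(\P^{d-1}\times\P^1)$, let $\lambda$ be the class of a fiber $\pt\times\P^1$, and let $\pi$ be the class of a rational point. Then $\Lambda\VV=\pi$, and \eqref{eq:line} gives $e(\VV)=H(\lambda)$. By \eqref{eq:fH},
\begin{equation}\label{eq:two}
\lambda+(-1)^d\lambda^\dagger=\pi,\qquad H(\pi)=2H(\lambda).
\end{equation}
By \eqref{eq:RR}, we also have
$$
c(\lambda)=1\pm(d-2)!\,x^{d-1},\qquad c(\pi)=1\pm(d-1)!\,x^{d-1}y.
$$
Let $B$ be the complement of the generic divisor of bidegree $(n_d,n_d)$. It is affine. By Proposition~\ref{prop:generic}, applied to $\OO$ and $\OO(n_d,n_d)$, the group $CH^d(B)$ is cyclic of order $n_d$, generated by $x^{d-1}y=c_d(\VV)$. It remains to kill $e(\VV)$ without changing this group.

Suppose first that $d\not\equiv1\bmod4$. Then $a=n_d/(d-2)!$ is odd: it is $d-1$ for even $d$, and $(d-1)/2$ for $d\equiv3\bmod4$. Write $a+2b=1$ and put $\alpha=a\lambda+b\pi$. Then $H(\alpha)=e(\VV)$ by \eqref{eq:two}, and all Chern classes of $\alpha$ of positive degree are divisible by $n_d$. Since $B$ is affine, $\alpha=[\FF]-[\OO^r]$ for some vector bundle $\FF$ on $B$. Let $X$ be the locus where a generic homomorphism $\OO^r\to\FF$ is invertible. On $X$ we have $\alpha=0$, hence $e(\VV)=0$, while $CH^d(X)=CH^d(B)$ by Proposition~\ref{prop:generic}.

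Now suppose that $d\equiv1\bmod4$, so that $n_d=(d-1)!$. For large $m$, the class $\lambda+m[\OO\oplus\LL]$ is represented on $B$ by a vector bundle $\EE$, by Serre's splitting theorem. By \eqref{eq:two}, we have $[\EE\dual\otimes\LL]-[\EE]=-\pi$, whose Chern classes of positive degree are divisible by $n_d$. Let $X$ be the locus where a generic \emph{symmetric} homomorphism $\EE\to\EE\dual\otimes\LL$ is invertible. Again $CH^d(X)=CH^d(B)$. On $X$, both $\EE$ and $\OO\oplus\LL$ carry regular $\LL$-valued symmetric forms. Since $4$ divides $d-1$, their classes lie in the image of $f$ in \eqref{eq:karoubi}. Thus $e(\VV)=H(\lambda)=0$.
\end{proof}

This completes the proof of Theorem~1.

\begin{remark}
The same construction, with $\alpha=\pi$ and $(d-1)!$ in place of $n_d$, gives a smooth affine rational $d$-fold $X$ for which $CH^d(X)=\Z/(d-1)!$ maps to zero in $K_0(X)$. So Grothendieck's bound is attained by zero-cycles on affine varieties.
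\end{remark}

\subsection{The kernel of the edge homomorphism}

We use the stable Adams operations of Bachmann--Hopkins~\cite[\S3]{BH}. For odd $n$, these are ring endomorphisms $\psi^n$ of the motivic spectrum $\mathrm{KO}[1/n]$. On the spectrum $\mathrm{KW}=\mathrm{KO}[\eta^{-1}]$ representing Witt groups, whose coefficients over a field $F$ are $W(F)[\beta^{\pm1}]$, the operation $\psi^n$ fixes $W(F)$ and multiplies the Bott element $\beta$ by $n^2$.

\begin{theorem}\label{thm:kernel}
Let $X$ be a smooth variety of dimension $d$ and $\LL$ a line bundle on $X$. The kernel of $\varepsilon:\CW^d(X,\LL)\to GW^d(X,\LL)$ is killed by $2(d-1)!$.
\end{theorem}

\begin{proof}
Let $\varepsilon(z)=0$, and write $2=h+(1-\qf{-1})$. On $\CW^d(X,\LL)$, multiplication by $h$ factors through $CH^d(X)$, and multiplication by $1-\qf{-1}$ factors through $H^d(X,\mathbf W(\LL))$. The image of $z$ in $CH^d(X)$ vanishes in $K_0(X)$, so it is killed by $(d-1)!$. It therefore suffices to prove that $(d-1)!$ kills
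$$
N=\ker\bigl(H^d(X,\mathbf W(\LL))\to W^d(X,\LL)\bigr).
$$
This is an edge map of the Gersten--Witt spectral sequence~\cite{BW}, which is the coniveau spectral sequence on $X$ for the $\mathrm{KW}$-cohomology of the Thom space of $\LL$. Its term $E_1^{p,q}$ vanishes unless $4\mid q$. Thus $N$ has a filtration whose quotients are the images of the differentials
$$
E_{4i+1}^{d-1-4i,\,4i}\to E_{4i+1}^{d,0},\qquad 1\le i\le m=\lfloor(d-1)/4\rfloor.
$$
After inverting $n$, the operation $\psi^n$ acts on the spectral sequence. By homotopy purity at the points of $X$ (which is essentially smooth over the prime field), it acts on the row $q=4i$ as multiplication by $n^{-2i}$. Hence $N[1/n]$ is killed by $\prod_{i=1}^m(n^{2i}-1)$.

For $n=3$, this product has $2$-adic valuation $3m+v_2(m!)=v_2((4m)!)$. For an odd prime $p$, take $n$ to be an odd primitive root modulo $p^2$. The $p$-adic valuation is then $v_p((pJ)!)$, where $J=\lfloor2m/(p-1)\rfloor$, and $pJ\le3m$. So $(4m)!$ kills $N$.
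\end{proof}

\begin{corollary}\label{cor:exponent}
For $d\ge4$, the least integer that kills $\ker\varepsilon$ for all smooth affine $d$-folds is a multiple of $n_d$ and a divisor of $2(d-1)!$. In particular, $p$-torsion can occur in this kernel if and only if $p<d$.
\end{corollary}

\subsection{Euler classes and the ground field}

\begin{proposition}\label{prop:index}
Let $Z$ be a projective $k$-scheme, and assume that $k$ is perfect or that $Z$ is smooth. Suppose that $\ind(Z)$ does not divide $m=\chi(Z,\FF)$ for some coherent sheaf $\FF$. Then for all large $d$ there is an affine open subset $X$ of a $d$-dimensional product of projective spaces over $k$, and a vector bundle $\VV$ of rank $d$ on $X$, with $e(\VV)=0$ and $c_d(\VV)\ne0$. If $Z$ is a smooth curve and $k$ is infinite, this holds for all $d\ge4$.
\end{proposition}

\begin{proof}
For large $n$, we can choose closed embeddings $g_j:Z\to\P^n$ as in Lemma~\ref{lem:difference}. For a smooth curve over an infinite field, $n=3$ suffices. Let $d>n$ and $Y=\P^n\times\P^{d-n}$. The hypotheses ensure that $Z$ has a separable closed point. So Lemma~\ref{lem:affine} gives a closed subset $D$ containing $\bigcup_jg_j(Z)\times\P^{d-n}$, with index divisible by $\ind(Z)$, such that $X=Y\smallsetminus D$ is affine. Put
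$$
\WW=\OO(m,0)\oplus\OO(1,0)^{\oplus(n-1)}\oplus\OO(0,1)^{\oplus(d-n-1)},\qquad\VV=\WW\oplus\OO(0,1).
$$
The class $\Lambda\WW$ is a multiple of the pullback of $m[\pt]\in K_0(\P^n)$, so it vanishes on $X$ by Lemma~\ref{lem:difference}. Thus $e(\VV)=0$ by \eqref{eq:line}. Finally, $c_d(\VV)$ is the class of $m$ in the group \eqref{eq:index}, which is nonzero.
\end{proof}

\begin{theorem}\label{thm:fields}
For a perfect field $k$ of characteristic $\neq 2$, the following are equivalent.
\begin{enumerate}
\item The field $k$ has the strong $C_1^0$ property.
\item If $X$ is an affine open subset of a product of projective spaces over $k$, then every vector bundle of rank $\dim X$ on $X$ with vanishing Euler class splits.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, then by Chow's lemma and d\'evissage it fails for a projective scheme. Then (2) fails by Proposition~\ref{prop:index}.

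Assume (1). Write $X=Y\smallsetminus D$ and $d=\dim X$, and suppose that $e(\VV)=0$. Let $c_d(\VV)$ be the class of $m$ in \eqref{eq:index}. Since $\Lambda\VV=0$, the class $m[\pt]\in K_0(Y)$ is a combination of classes of coherent sheaves on $D$. Taking Euler characteristics, (1) shows that $\ind(D)$ divides $m$. Hence $c_d(\VV)=0$.

Next, apply (1) to the structure sheaves of Severi--Brauer varieties over finite extensions of $k$, viewed as $k$-schemes. This shows that all these extensions have trivial Brauer group, so $\mathrm{cd}_2(k)\le1$. Over such a field, a bundle of rank $d$ on a smooth affine $d$-fold splits as soon as $c_d=0$, by Asok--Fasel~\cite[Thm.~1]{AF}.
\end{proof}

Finite fields and $\C((t))$ have the strong $C_1^0$ property, see \cite{ELW} and \cite{Wittenberg}. Most other familiar fields do not, and the failure is already visible on curves.

\begin{corollary}\label{cor:fields}
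Let $k$, of characteristic $\neq 2$, be an ordered field, a nonarchimedean local field, an infinite finitely generated field, or the function field of a complex variety of positive dimension. For every $d\ge4$, there is a smooth affine rational $d$-fold over $k$ with a nonsplit vector bundle of rank $d$ whose Euler class vanishes.
\end{corollary}

\begin{proof}
Unless $k$ is the function field of a complex curve $C$, it has a quaternion division algebra. The associated conic has index $2$ and $\chi(\OO)=1$. If $k=\C(C)$, take a very general surface in $|\OO(4)\boxtimes\NN|$ on $\P^2\times C$, with $\deg\NN$ large. By the Noether--Lefschetz theorem~\cite{RS}, its Picard group is that of $\P^2\times C$. Its generic fiber over $C$ is then a plane quartic of index $4$, with $\chi(\OO)=-2$. In both cases Proposition~\ref{prop:index} applies.
\end{proof}

\begin{remark}
Spreading out the examples over $\C(t)$ gives nonsplit bundles of rank $d\geq 4$, with vanishing Euler class, on smooth affine \emph{complex} varieties of dimension $d+1$. So $e(\VV)$ cannot replace the top Chern class in the corank one splitting theorem of Asok--Bachmann--Hopkins~\cite{ABH}.
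\end{remark}

\section{Stably free vector bundles}

In this section we produce elements of $\ker\varepsilon$ whose image in the Chow group is zero. We use the functorial pushforwards for Witt groups of Calm\`es--Hornbostel~\cite{CH}, and the fact that the pushforward $W^n(\P^n,\omega)\to W(k)$ is an isomorphism, see~\cite{Nenashev}.

\subsection{Middle exterior forms on Albert quadrics}

An \linedef{Albert quadric} is a smooth quadric in $\P^5$ of trivial signed discriminant. By the isomorphism $\mathsf A_3=\mathsf D_3$, it is the twist of the grassmannian $\mathrm{Gr}(2,4)$ by a $\mathrm{PGL}_4$-torsor. It is anisotropic exactly when the corresponding biquaternion algebra is division, see~\cite[\S\S15.D, 16.A]{KMRT}. Such algebras exist over $\Q(t)$, for example $(-1,-1)\otimes(2,t)$.

\begin{lemma}\label{lem:albert}
Let $Q\subset\P^5$ be an Albert quadric. The image of $W^4(Q,\omega_Q)$ in $W^5(\P^5,\omega)$ contains the pushforward of every form on every rational point of $\P^5$.
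\end{lemma}

\begin{proof}
It suffices to find a class in $W^4(Q,\omega_Q)$ whose pushforward to $W(k)$ is a form of rank one. On $\mathrm{Gr}(2,4)$, write $\Omega^1=\EE\otimes\FF$, where $\EE$ is the tautological subbundle and $\FF$ is the dual of the tautological quotient. There is a $\mathrm{PGL}_4$-equivariant decomposition
$$
\Omega^2=\bigl(S^2\EE\otimes\ext^2\FF\bigr)\oplus\bigl(\ext^2\EE\otimes S^2\FF\bigr).
$$
The summands are orthogonal for the wedge product $\Omega^2\otimes\Omega^2\to\omega$, since $S^2\EE\otimes S^2\FF$ has no nonzero functional invariant under $\mathrm{SL}_2\times\mathrm{SL}_2$. They are exchanged by the duality automorphism of the grassmannian. The only nonzero cohomology group of $\Omega^2$ is $H^2$, of dimension $2$. So the only nonzero cohomology group of each summand is $H^2$, of dimension $1$.

By equivariance, the first summand descends to a regular $\omega_Q$-valued symmetric form of rank $3$ on $Q$. The pushforward of its class to $W(k)$ is its $H^2$, equipped with the Serre duality pairing.
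\end{proof}

\subsection{Unimodular rows of odd length}

\begin{theorem}\label{thm:stablyfree}
Suppose that $k$ has a biquaternion division algebra, and let $d\ge6$ be even. There is a smooth affine rational $d$-fold $X$ over $k(a)$, and a nonsplit vector bundle $\VV$ on $X$, with $\VV\oplus\OO\cong\OO^{d+1}$ and $e(\VV)=0$.
\end{theorem}

\begin{proof}
Let $Q\subset\P^5$ be an anisotropic Albert quadric. Its index is even, by Springer's theorem. Put $Y=\P^5\times(\P^1)^{d-5}$. Its canonical bundle is a square, which allows us to identify the trivial and canonical twists. By Lemma~\ref{lem:affine}, there is a closed subset $D\supset Q\times\{0\}$ of even index such that $X_0=Y\smallsetminus D$ is affine. Choose a rational point $x$ of $\P^5\times\{0\}$; it lies in $X_0$.

The field $k$ is infinite, so by Bertini's theorem there are functions $f_1,\dots,f_d$ on $X_0$ whose common zero scheme is finite, reduced, and contains $x$. Write $[x]+z'$ for this zero scheme, viewed as a cycle oriented by the $f_i$. Then
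$$
[x]+z'=\tilde c_d(\OO^d)=0\quad\text{in }\CW^d(X_0).
$$
Choose a function $u$ equal to $1$ at $x$ and to $0$ at the other zeros. On $X=X_0\otimes k(a)$, put $g=1+(a-1)u$. The row $(f_1,\dots,f_d,g)$ is unimodular. Let $\VV$ be the cokernel of the corresponding map $\OO\to\OO^{d+1}$, with its standard orientation.

The image of $-e_{d+1}$ is a section of $\VV$ that vanishes exactly where all the $f_i$ do. Near these points, $e_1,\dots,e_d$ is a basis of $\VV$, of determinant $g$, in which the section has coordinates $f_i/g$. As $d$ is even, the orientation of each zero is thus multiplied by $\qf{g}$. Therefore
$$
\tilde c_d(\VV)=\qf{a}[x]+z'=(\qf{a}-1)[x].
$$

By Lemma~\ref{lem:albert}, the class of $[x]$ in $W^d(Y)$ is supported on $Q\times\{0\}$, so it vanishes on $X_0$. By \eqref{eq:karoubi}, the class $\varepsilon([x])$ is hyperbolic. The projection formula now gives $e(\VV)=(\qf a-1)\,\varepsilon([x])=0$.

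It remains to show that $\tilde c_d(\VV)\ne0$. The residue at $a=0$ is a homomorphism $H^d(X,\mathbf W)\to H^d(X_0,\mathbf W)$, which sends $(\qf a-1)[x]$ to $\pm[x]$. If $[x]$ were zero in $H^d(X_0,\mathbf W)$, then its class in $H^d(Y,\mathbf W(\omega_Y))$ would be represented by a cycle supported on $D$. Apply the pushforward to $W(k)$, see~\cite[Ch.~8]{FaselCW}. The image of $[x]$ has rank one, whereas the image of a cycle on $D$ has even rank. This is a contradiction.
\end{proof}

\section{Rank four vector bundles}

We now return to the case studied in~\cite{Auel}. It is shown there that a bundle $\VV$ of rank four has a sub- or quotient line bundle if and only if $\ext^2\VV$ is metabolic. Under a stable metabolicity hypothesis on the base, this is equivalent to the vanishing of $e(\VV)$ in the Witt group. We show that on smooth affine fourfolds, even vanishing in the Grothendieck--Witt group does not suffice.

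\subsection{Sub-line bundles}\label{subsec:subline}

\begin{theorem}\label{thm:subline}
Suppose that $k$ has a central division algebra of degree $3$, for example $k=\Q$. There is an affine open subset $X\subset\P^4_k$ such that:
\begin{enumerate}
\item $CH^4(X)=\Z/3$, but $\varepsilon:\CW^4(X,\LL)\to GW^4(X,\LL)$ is zero for every $\LL$; in particular, every bundle of rank four on $X$ has vanishing Euler class;
\item the restriction $\VV$ of $T_{\P^4}(1)$ to $X$ has trivial determinant and has no sub- or quotient line bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the Severi--Brauer surface of the algebra. It has index $3$, and $\chi(\OO_S)=1$. For $j=1,2,3$, five general sections of $\omega_S^{-j}$ define a finite morphism $g_j:S\to\P^4$. Geometrically, $\omega_S^{-j}$ is $\OO_{\P^2}(3j)$, which separates subschemes of length $3$. Mapping a given such subscheme to a point is thus a condition of codimension $8$ on the five sections, while these subschemes form a family of dimension $6$. So all fibers of $g_j$ have length at most $2$. It follows that every closed point of $g_j(S)$ has degree divisible by $3$.

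Let $D_0\subset\P^4$ be the cubic defined by the reduced norm on a five-dimensional subspace of the algebra. Its index is divisible by $3$, and it meets a line in a closed point $y$ of degree $3$. By Lemma~\ref{lem:affine}, there is a closed subset $D\supset D_0\cup\bigcup_jg_j(S)$ of index $3$ such that $X=\P^4\smallsetminus D$ is affine. Then $CH^4(X)=\Z/3$, and $[\pt]=0$ in $K_0(X)$ by Lemma~\ref{lem:difference}. The group $\Pic(X)$ is generated by $\OO(1)$ and killed by $3$.

All line bundles on $X$ are squares, so for (1) we may assume that $\LL=\omega_X$. The group $\CW^4(X,\omega_X)$ is a quotient of $\CW^4(\P^4,\omega)$, which is isomorphic to $GW(k)$ by pushforward, see~\cite[\S11]{FaselPB}. The kernel of the resulting map $GW(k)\to GW^4(X,\omega_X)$ is an ideal. It contains $h$, whose image is $H([\pt])=0$. It also contains all transfers from $k(y)$, among them Scharlau's transfer $1+h$. So it contains $1$, and $\varepsilon=0$.

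For (2), note that $\det\VV=\OO(9)$ is trivial. Since $X$ is affine, a sub- or quotient line bundle of $\VV$ is a direct summand, and some twist of $\VV$ would then split. But by the Euler sequence, $c_4(T_{\P^4}(t-1))$ has degree $1+t+t^2+t^3+t^4$, which is never divisible by $3$.
\end{proof}

For this $\VV$, the form $\ext^2\VV$ is Witt trivial but not metabolic. So the hypotheses on the base in \cite[Thm.~2, Prop.~4.20]{Auel} cannot be removed.

\subsection{A stably free module of rank four}\label{subsec:stablyfree4}

Here we work over $\overline\Q\subset\C$, and $H^*$ denotes the singular cohomology of the complex points. Let $Q_8$ be the affine quadric $\sum_{i=1}^4x_iy_i=z(1+z)$. By Asok--Doran--Fasel~\cite[Thms.~2, 6]{ADF}, it is $\A^1$-weakly equivalent to $(\P^1)^{\wedge4}$, and it carries a vector bundle $\PP$ of rank four such that $\tau=[\PP]-4$ generates $\widetilde K_0(Q_8)\cong\Z$. Thus $Q_8(\C)\simeq S^8$, the determinant of $\PP$ is trivial, and $c_4(\PP)$ is $6$ times a generator of $CH^4(Q_8)\cong H^8(Q_8,\Z)$. Let $Y\to Q_8$ be the $\mathrm{SL}_5$-torsor of oriented frames of $\PP\oplus\OO$. It is a smooth affine variety.

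\begin{lemma}\label{lem:frames}
The bundle $\PP_Y$ is stably free and has $e(\PP_Y)=0$. Let $Y'\to Y$ be a morphism of smooth affine varieties that is surjective on $H^7(-,\Z)$ and injective on $H^9(-,\Z/2)$. Then $\PP_{Y'}$ does not split.
\end{lemma}

\begin{proof}
Grothendieck--Witt groups are representable in $\A^1$-homotopy theory~\cite[\S9]{Schlichting}. So the reduced part of $GW^4(Q_8)$ is $GW(\overline\Q)=\Z$, generated by the Koszul class, and $f$ maps it isomorphically to $\widetilde K_0(Q_8)$. We have $f(e(\PP))=\Lambda\PP=\pm6\tau$ and $fH(\tau)=2\tau$. Hence $e(\PP)=\pm3H(\tau)$, which vanishes on $Y$ because $\tau$ does.

Write $H^*(\mathrm{SL}_5,\Z)=\Lambda(x_3,x_5,x_7,x_9)$. In the Serre spectral sequence of $Y(\C)\to Q_8(\C)$, the class $x_7$ transgresses to $\pm c_4(\PP)$, which has infinite order. Thus $H^7(Y,\Z)=0$, and so $H^7(Y',\Z)=0$. The summand $\OO$ defines a morphism $v:Y\to\A^5\smallsetminus0$ with $\PP_Y=\OO^5/v$. The pullback under $v$ of the generator of $H^9(S^9,\Z/2)$ restricts to $x_9$ on a fiber. So it is nonzero on $Y$, and hence on $Y'$.

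If $\PP_{Y'}$ were split, then $v$ would lift over $Y'(\C)$ to the Stiefel manifold of $2$-frames in $\C^5$. The integral cohomology of that manifold is $\Lambda(x_7,x_9)$, where $x_9$ comes from $S^9$ and $Sq^2x_7=x_9$ modulo $2$. The pullback of $x_7$ to $Y'$ is zero, so the pullback of $x_9$ vanishes modulo $2$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:stablyfree4}
There is a regular noetherian $\overline\Q$-algebra $R$ of dimension four, and a nonsplit stably free $R$-module of rank four whose Euler class in $GW^4(R)$ is zero.
\end{theorem}

\begin{proof}
Let $A$ be the coordinate ring of a smooth affine $\overline\Q$-variety, and let $I=(f_1,\dots,f_r)$ be an ideal of height at least $5$ (or the unit ideal). Put
$$
A'=A[t_1,\dots,t_r]\big/\bigl(\textstyle\sum f_it_i-1\bigr).
$$
Then $\Spec A'$ is an affine space bundle over $\Spec A\smallsetminus V(I)$. Since $V(I)$ has real codimension at least $10$, the map $\Spec A'\to\Spec A$ is bijective on $H^7$ and injective on $H^9$, with any coefficients.

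Iterate this construction, starting from $A_0=\OO(Y)$. Each ring that occurs has only countably many ideals, and flat extension does not decrease heights. So we can arrange a sequence $A_0\subset A_1\subset\cdots$ such that every ideal of height at least $5$ in every $A_n$ generates the unit ideal in $R=\bigcup_nA_n$.

Let $\fp\subset R$ be a prime, and put $\fp_n=\fp\cap A_n$. Then $\fp_n$ has height at most $4$. The ideal $\fp_nA_{n+1}$ is a prime of the same height as $\fp_n$, and it is contained in $\fp_{n+1}$. Hence the heights eventually stabilize, and $\fp=\fp_nR$ for large $n$. All primes of $R$ are thus finitely generated, so $R$ is noetherian by Cohen's theorem. Moreover, $R_\fp$ is flat over the regular local ring $(A_n)_{\fp_n}$, and the closed fiber is a field. So $R_\fp$ is regular of dimension at most $4$.

By Lemma~\ref{lem:frames}, the module $\PP_R$ is stably free and has vanishing Euler class. A nowhere vanishing section of $\PP_R$ would be defined over some $A_n$, which the same lemma excludes. Finally, $\dim R=4$ by Serre's splitting theorem.
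\end{proof}

Together with Theorem~\ref{thm:stablyfree}, this proves Theorem~2. The ring $R$ is not shown to be of finite type over a field, and our results leave the following points unsettled.

\begin{question}
Is there a nonsplit stably free bundle of rank four, with vanishing Euler class, on a smooth affine fourfold over a field? By Corollary~\ref{cor:exponent}, the optimal exponent of $\ker\varepsilon$ in dimension four is $6$ or $12$; which is it?
\end{question}

\begin{question}
Over a field with the strong $C_1^0$ property, such as $\C((t))$, does the Euler class detect the splitting of bundles of top rank on \emph{all} smooth affine varieties?
\end{question}

\end{document}
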